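# The abstract Cheeger problem without BV calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the main results of Franceschi, Pinamonti, Saracco and Stefani on the Cheeger problem in abstract measure spaces. Existence of Cheeger clusters reduces to Weierstrass' theorem, because the isoperimetric axiom makes the Cheeger ratio lower semicontinuous at the empty set. The spectral results follow by testing the 1‑eigenvalue on the signed layers $\chi_{\{u>t\}}-\chi_{\{0>t\}}$ of a function. No chain rule or auxiliary coarea formula is needed. The proofs use fewer hypotheses and improve the constant in the torsion estimate from $p^{1+1/p}$ to $1$.

## 1. Known results and what is new

The paper [1] does not single out one main theorem. Its three principal results, for a measure space with an abstract perimeter, are:

- the existence of $N$-Cheeger clusters (Theorem 3.6);
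- the bounds $Nh_1\le\Lambda_N\le h_N$, and hence $\lambda_{1,1}=h_1$ (Theorem 5.4);
- Cheeger's inequality $\lambda_{1,p}\ge(\lambda_{1,1}/p)^p$ (Theorem 6.3 and Corollary 6.4).

We prove all three from the definitions, together with the companion theorems on prescribed curvature (Theorem 4.5) and torsion (Theorem 6.5). No result of [1] is used.

The simplest earlier proofs that I know are the following.

**Existence.** Caroccia [2], the authors of [1], and Saracco–Stefani [4] take a minimizing sequence, extract a limit, and rule out vanishing chambers by contradiction. Caroccia–Littig [3] give a second Euclidean proof, by minimizing over vector-valued $BV$ functions and then analysing level sets.

**The 1‑eigenvalue.** For $N=1$ one averages over level sets; see [7] and [3, Proposition 2.1]. Zhang [5, §3.1] gives a general version for Choquet extensions and bounded functions. The proof in [1] first derives a symmetric coarea formula, using lower semicontinuity, and then argues by contradiction. The Euclidean equality $\Lambda_N=h_N$, for nonnegative competitors, is [3, Theorem 3.3], proved by constructing a minimizer and perturbing it. It is extended in [4], where the transfer to abstract spaces is also indicated.

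**Cheeger's inequality.** The standard proof, due to Maz'ya and Cheeger [10, 6], tests the 1‑eigenvalue on $u|u|^{p-1}$; see also [7, 8]. In the abstract setting this requires a chain rule. It is developed in [1, Theorem 2.15] from a generalized coarea formula [1, Corollary 2.13].

**What is new.** Two changes remove these intermediate steps.

1. We assign the ratio $+\infty$ to the empty set. The ratio then has compact sublevel sets, so vanishing chambers need no separate treatment.
2. We test on signed layers instead of on $u|u|^{p-1}$. Their variations are read off from the definition, even for a nonsymmetric perimeter. The same layers handle every $N$ and every $p\ge1$. We never need a variation measure for a composite function, a minimizer for $\Lambda_N$, or convexity or lower semicontinuity of the variation.

The underlying principles, namely the direct method and layer-cake averaging, are classical. Choosing a level with a power weight is also familiar from threshold proofs of the Cheeger inequality on graphs. The contribution is the shorter route to the abstract theorems, with the strengthenings recorded in Section 2.

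One correction to [1] is necessary. Its proof of Cheeger's inequality uses that Dirichlet test functions vanish almost everywhere outside $\Omega$, whereas its Definition 6.1 only asks for support in $\overline\Omega$. We use the former condition. The latter implies it when $m(\partial\Omega)=0$. For general open sets, the inequality is false under the printed condition (Section 6).

## 2. Definitions and statements

Let $(X,\mathscr A,m)$ be a $\sigma$-finite measure space, let $P:\mathscr A\to[0,\infty]$, and let $\Omega\in\mathscr A$. Inclusion in $\Omega$ and disjointness are understood up to null sets. We set $\inf\emptyset=\infty$ and $0\cdot\infty=0$. The following axioms keep their labels from [1] and are assumed only where stated.

- **(P.1), (P.2)** $P(\emptyset)=0$ and $P(X)=0$, respectively.
- **(P.4)** $P(E)\le\liminf_k P(E_k)$ whenever $m(E_k\triangle E)\to0$.
- **(P.5)** If $m(\Omega)<\infty$ and $c\ge0$, then $\{\chi_E:E\subset\Omega,\ P(E)\le c\}$ is compact in $L^1$.
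- **(P.6)** There is a positive function $f$, with $f(\varepsilon)\to\infty$ as $\varepsilon\downarrow0$, such that $P(E)\ge f(\varepsilon)m(E)$ whenever $m(E)\le\varepsilon$.
- **(P.7)** $P(E)=P(X\setminus E)$ for all $E$.

### Clusters

An *$N$-cluster* in $\Omega$ consists of $N$ pairwise disjoint sets $E_i\subset\Omega$ with $0<m(E_i)<\infty$ and $P(E_i)<\infty$. Put
$$h_N(\Omega)=\inf\sum_{i=1}^N\frac{P(E_i)}{m(E_i)},$$
where the infimum is over all $N$-clusters in $\Omega$.

**Theorem A.** *Assume (P.4), (P.5) and (P.6). If $m(\Omega)<\infty$ and $\Omega$ contains an $N$-cluster, then $h_N(\Omega)$ is attained.*

This is [1, Theorem 3.6].

### The 1‑eigenvalue

For measurable $u:X\to\mathbb R$, define
$$\operatorname{Var}(u)=\int_{\mathbb R}P(\{u>t\})\,dt,$$
with value $\infty$ if the integrand is not measurable. Functions are defined everywhere, and the arguments apply to every representative.

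A *competitor* is a function $u\in L^1$ with $\|u\|_1>0$, $\operatorname{Var}(u)<\infty$, and $u=0$ a.e. outside $\Omega$. Put
$$\Lambda_N(\Omega)=\inf\sum_{i=1}^N\frac{\operatorname{Var}(u^i)}{\|u^i\|_1},\qquad \lambda_{1,1}(\Omega)=\Lambda_1(\Omega),$$
where the infimum is over competitors with pairwise disjoint supports $\{u^i\ne0\}$.

**Theorem B.** *Assume (P.1) and (P.2). Let $h_N^*$ be the $N$-Cheeger constant of the perimeter $P^*(E)=\min\{P(E),P(X\setminus E)\}$. Then*
$$\Lambda_N(\Omega)=h_N^*(\Omega)\le h_N(\Omega).$$
*If (P.7) also holds, then $\Lambda_N(\Omega)=h_N(\Omega)\ge Nh_1(\Omega)$. In particular, $\lambda_{1,1}(\Omega)=h_1(\Omega)$.*

This contains [1, Theorem 5.4]. It does not assume (P.4) or $m(\Omega)<\infty$, and it determines $\Lambda_N$ for nonsymmetric perimeters as well.

### The $p$-eigenvalue

Now let $X$ be a topological space with Borel $\sigma$-algebra $\mathscr A$. Suppose that $P(E)=\mathsf P(E;X)$ for a map $\mathsf P:\mathscr A\times\mathscr A\to[0,\infty]$. The locality axiom is:

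- **(RP.L)** If $E$ is open, $A$ is Borel and $\mathsf P(E;A\cap\partial E)=0$, then $\mathsf P(E;A)=0$.

By definition, a function $u\in L^1$ belongs to $\mathsf W^{1,1}$ if $\mu_t=\mathsf P(\{u>t\};\cdot)$ is a finite Borel measure for a.e. $t$, and there is a nonnegative function $|\nabla u|\in L^1$ such that
$$\int_A|\nabla u|\,dm=\int_{\mathbb R}\mu_t(A)\,dt\qquad\text{for every Borel set }A.\tag{1}$$
Measurability in $t$ is part of the definition. The definition in [1] also requires outer regularity, which we do not use.

Fix $1<p<\infty$. A *test function* is a continuous $u\in\mathsf W^{1,1}$ with $u,|\nabla u|\in L^p$ and $u=0$ a.e. outside $\Omega$. Call $(u,g)$ a *Dirichlet pair* if there are test functions $v_k$ with
$$v_k\to u\quad\text{and}\quad|\nabla v_k|\to g\qquad\text{in }L^p.$$

In [1], the weak slope $|\nabla u|_p$ is the function of least $L^p$ norm that dominates a weak $L^p$ limit of slopes $|\nabla v_k|$, where $v_k\in\mathsf W^{1,1}\cap L^p$ and $v_k\to u$ in $L^p$. By definition, $u\in\mathsf W^{1,p}_0(\Omega)$ if $(u,|\nabla u|_p)$ is a Dirichlet pair. Finally,
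$$\lambda_{1,p}(\Omega)=\inf_{0\ne u\in\mathsf W^{1,p}_0(\Omega)}\frac{\||\nabla u|_p\|_p^p}{\|u\|_p^p}.$$

**Theorem C.** *Assume (P.1), (P.2) and (RP.L). For every Borel set $\Omega$ and every Dirichlet pair $(u,g)$,*
$$\lambda_{1,1}(\Omega)\,\|u\|_p\le p\,\|g\|_p.$$
*Consequently $\lambda_{1,p}(\Omega)\ge(\lambda_{1,1}(\Omega)/p)^p$. Under (P.7), the right side equals $(h_1(\Omega)/p)^p$.*

This contains [1, Theorem 6.3 and Corollary 6.4], with the boundary condition discussed above. Those statements also assume submodularity, lower semicontinuity, and closure under sums of the functions with a variation measure. These assumptions serve to single out the weak slope. Our inequality holds for every Dirichlet pair, so it needs none of that theory.

## 3. Proof of Theorem A

Give the measurable subsets of $\Omega$, modulo null sets, the metric $m(E\triangle F)$. Axiom (P.4), applied to constant sequences, shows that $P$ is well defined on this space. Set
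$$R(E)=\frac{P(E)}{m(E)}\quad\text{if }m(E)>0,\qquad R(\emptyset)=\infty.$$
The function $R$ is lower semicontinuous away from $\emptyset$ by (P.4). It is lower semicontinuous at $\emptyset$ because $R(E)\ge f(m(E))$ by (P.6).

Take $c=h_N(\Omega)+1<\infty$. The set $K=\{R\le c\}$ is a closed subset of $\{P\le c\,m(\Omega)\}$, so it is compact by (P.5). The conditions $m(E_i\cap E_j)=0$ are closed. Thus the disjoint tuples in $K^N$ form a compact set of $N$-clusters. This set contains every cluster with $\sum_iR(E_i)\le c$, and in particular it is nonempty. The lower semicontinuous function $\sum_iR(E_i)$ attains its minimum there, and this minimum is $h_N(\Omega)$. ∎

## 4. Proofs of Theorems B and C

### Signed layers

Apart from $\emptyset$ and $X$, the only superlevel set of $\chi_E$ is $E$, and the only one of $-\chi_E$ is $X\setminus E$. Each occurs for an interval of levels of length one. Hence (P.1) and (P.2) give
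$$\operatorname{Var}(\chi_E)=P(E),\qquad\operatorname{Var}(-\chi_E)=P(X\setminus E).\tag{2}$$

For measurable $u$ and $t\ne0$, define the *signed layer*
$$u_t=\begin{cases}\chi_{\{u>t\}},&t>0,\\-\chi_{\{u\le t\}},&t<0.\end{cases}$$
Then
$$|u_t|\le|u|/|t|,\qquad\operatorname{Var}(u_t)=P(\{u>t\}).\tag{3}$$
For fixed $x$, the function $t\mapsto|u_t(x)|$ is the indicator of an interval with endpoints $0$ and $u(x)$. Tonelli's theorem therefore gives
$$\|u\|_p^p=\int_{\mathbb R}p|t|^{p-1}\|u_t\|_1\,dt\qquad(1\le p<\infty).\tag{4}$$

### Proof of Theorem B

Given a cluster $(E_i)$ for $P^*$, use (2) to choose signs with $\operatorname{Var}(\pm\chi_{E_i})=P^*(E_i)$. These competitors show that $\Lambda_N\le h_N^*$.

Conversely, let $u$ be a competitor and put $r=\operatorname{Var}(u)/\|u\|_1$. By (3) and (4),
$$\int_{\mathbb R}\big(\operatorname{Var}(u_t)-r\|u_t\|_1\big)\,dt=0.$$
So some $t\ne0$ satisfies $\|u_t\|_1>0$ and $\operatorname{Var}(u_t)\le r\|u_t\|_1$. Otherwise the integrand would be nonnegative, and positive on the non-null set $\{t:\|u_t\|_1>0\}$.

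By (2) and (3), the support $F$ of this layer satisfies
$$F\subset\{u\ne0\},\qquad0<m(F)<\infty,\qquad P^*(F)/m(F)\le r.$$
Applying this to each of $N$ competitors with disjoint supports gives $h_N^*\le\Lambda_N$.

Finally, $P^*\le P$, with equality under (P.7), and $h_N\ge Nh_1$ term by term. ∎

### Proof of Theorem C

Write $\lambda=\lambda_{1,1}(\Omega)$, and first let $u$ be a test function. The set $\{u>t\}$ is open, and its boundary lies in $\{u=t\}$. Axiom (RP.L) with $A=\{u\ne t\}$ thus shows that $\mu_t$ is concentrated on $\{u=t\}$ for a.e. $t$, as is also observed in [1]. For $A=u^{-1}(I)$, with $I\subset\mathbb R$ Borel, the definition (1) now reads
$$\int_{u^{-1}(I)}|\nabla u|\,dm=\int_IP(\{u>t\})\,dt.\tag{5}$$
That is, the image of the measure $|\nabla u|\,m$ under $u$ is $P(\{u>t\})\,dt$.

By (3), each layer is integrable and vanishes a.e. outside $\Omega$. The definition of $\lambda$ gives $\lambda\|u_t\|_1\le P(\{u>t\})$. Using (4), then (5), then Hölder's inequality, we get
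$$\lambda\|u\|_p^p\le\int_{\mathbb R}p|t|^{p-1}P(\{u>t\})\,dt=p\int_X|u|^{p-1}|\nabla u|\,dm\le p\,\|u\|_p^{p-1}\,\||\nabla u|\|_p.$$
Hence $\lambda\|u\|_p\le p\||\nabla u|\|_p$. This inequality passes to $L^p$ limits, so it holds for every Dirichlet pair. The assertion under (P.7) follows from Theorem B. ∎

## 5. The two companion theorems

**Proposition D** ([1, Theorem 4.5]). *Assume (P.4), (P.5) and $m(\Omega)<\infty$. For $\kappa>0$, the functional $\mathcal J_\kappa=P-\kappa m$ has a minimizer among the subsets of $\Omega$. If (P.1) also holds, then a non-null minimizer exists if and only if either $\kappa>h_1(\Omega)$, or $\kappa=h_1(\Omega)$ and $h_1(\Omega)$ is attained.*

*Proof.* The sublevel sets of $\mathcal J_\kappa$ are closed and lie in sublevel sets of $P$. They are therefore compact, so a minimizer exists (trivially so if $\mathcal J_\kappa\equiv\infty$).

Under (P.1) we have $\mathcal J_\kappa(\emptyset)=0$. A non-null minimizer then exists exactly when some non-null $E\subset\Omega$ has $\mathcal J_\kappa(E)\le0$, that is, $P(E)/m(E)\le\kappa$. ∎

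**Proposition E.** *In the setting of Theorem C, let $m(\Omega)<\infty$. Suppose that $w\ne0$ minimizes*
$$J_p(u)=\frac1p\int_\Omega|\nabla u|_p^p\,dm-\int_\Omega u\,dm$$
*on $\mathsf W_0^{1,p}(\Omega)$. Then*
$$\lambda_{1,1}(\Omega)\le\left(\frac{m(\Omega)}{\|w\|_1}\right)^{1-1/p}.$$

Under (P.7) the left side is $h_1(\Omega)$, so this is [1, Theorem 6.5] without its factor $p^{1+1/p}$. In Euclidean space the constant $1$ is due to Bueno–Ercole [9, Theorem 2]. We follow their use of Hölder's inequality and replace the torsion equation by scaling.

*Proof.* Put $g=|\nabla w|_p$ and $\lambda=\lambda_{1,1}(\Omega)$. For a test function $v$, formula (5) with $I=\{0\}$ shows that $|\nabla v|=0$ a.e. outside $\Omega$. Thus
$$\lambda\|v\|_1\le\operatorname{Var}(v)=\int_\Omega|\nabla v|\,dm.$$
Since $m(\Omega)<\infty$, we may pass to $L^p$ limits. With Hölder's inequality, this gives
$$\lambda\|w\|_1\le\int_\Omega g\,dm\le m(\Omega)^{1-1/p}\Big(\int_\Omega g^p\,dm\Big)^{1/p}.\tag{6}$$

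Rescaling $t$ in (1) shows that slopes are positively homogeneous. By the definitions, $sw\in\mathsf W_0^{1,p}(\Omega)$ and $|\nabla(sw)|_p=sg$ for all $s>0$. The derivative of $s\mapsto J_p(sw)$ vanishes at $s=1$, so
$$\int_\Omega g^p\,dm=\int_\Omega w\,dm\le\|w\|_1.$$
Substituting this in (6) proves the claim. ∎

## 6. The boundary condition

Definition 6.1 of [1] requires only $\operatorname{supp}v_k\subset\overline\Omega$. The proof of Theorem 6.3 there treats these functions as vanishing a.e. outside $\Omega$.

If $m(\partial\Omega)=0$, they do vanish a.e. outside $\Omega$, and our proofs apply verbatim to the printed definitions. For an arbitrary open set, Theorem C applied to the Borel set $\overline\Omega$ bounds the printed eigenvalue from below by $(\lambda_{1,1}(\overline\Omega)/p)^p$. The closure cannot be removed, as the following example shows.

Take $X=\mathbb R$ with Lebesgue measure and the usual relative perimeter, and take $p=2$. The weak slope is then $|u'|$. Let $\Omega$ be a dense open subset of $(0,1)$ with $m(\Omega)\le1/4$. The function
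$$u(x)=\max\{0,\min\{x,1-x\}\}$$
is supported in $\overline\Omega=[0,1]$, with $\int|u'|^2=1$ and $\int u^2=1/12$. The printed definition therefore gives $\lambda_{1,2}(\Omega)\le12$.

On the other hand, every subset of $\mathbb R$ of finite positive measure has perimeter at least $2$. Hence $\lambda_{1,1}(\Omega)=h_1(\Omega)\ge8$, and Cheeger's inequality would require $\lambda_{1,2}(\Omega)\ge16$.

So the printed condition must be changed. Ours is exactly the one used by the proof in [1], and it also covers the usual stronger requirement that the supports lie in $\Omega$.
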